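\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oK}{\overline{K}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\ev}{ev}
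\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ch}{Ch}

\title[Supersingular $K3$ surfaces in characteristic two]{Twistor lines and complete families of supersingular $K3$ surfaces in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In odd characteristic, every supersingular $K3$ surface is a fiber of a non-isotrivial smooth projective family over $\PP^1$. Baudin, Patakfalvi and Zhang, who proved this, left open the case of characteristic $2$. We settle that case in a stronger form: any finitely many supersingular $K3$ surfaces in characteristic $2$ are fibers of one such family. We also prove that the splitting field of the $21$ critical points of the generic plane sextic in characteristic $2$ is unirational. It follows that, in this characteristic, all components of the supersingular locus in the moduli spaces of polarized $K3$ surfaces are unirational.
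\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. A $K3$ surface over $k$ is called {\it supersingular} if its Picard number is $22$. By the Tate conjecture for $K3$ surfaces (see \cite{KM} for $p=2$), this holds exactly when its formal Brauer group has infinite height. By a {\it family of $K3$ surfaces} we mean a smooth projective morphism whose geometric fibers are $K3$ surfaces.

Over $\CC$, all families of $K3$ surfaces over $\PP^1$ are isotrivial. For odd $p$, the Kummer surfaces of the pencil of Moret-Bailly \cite{MB} show that this is no longer so. A more general source of examples is Artin's observation \cite{Artin} that a genus one fibration on a supersingular $K3$ surface has continuous families of twists. Lieblich \cite{Lieblich} used these to construct rational curves in the moduli space. Bragg and Lieblich \cite{BL} developed the theory of such curves for odd $p$ under the name of {\it twistor lines}. The following was proved recently by Baudin, Patakfalvi and Zhang.

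\begin{thm*}[{\cite[Theorems A and 6.5]{BPZ}}]
A family of $K3$ surfaces over $\PP^1$ with a non-supersingular fiber is isotrivial. If $p>2$, then every supersingular $K3$ surface is a fiber of a family over $\PP^1$ in which each closed fiber is isomorphic to only finitely many others.
\end{thm*}

They leave open whether the second statement holds for $p=2$. The closest earlier result in this characteristic is due to Schr\"oer \cite{Schroer}, who constructed a smooth proper family over $\PP^1$ whose fibers have Artin invariant at most $2$. Shimada and Zhang \cite{SZ} showed that his construction gives all surfaces with these invariants. They have one modulus, while supersingular $K3$ surfaces have nine.

We answer the question affirmatively, and we can prescribe any finite number of fibers.

\begin{thmi}\label{thm-family}
Let $p=2$ and let $S_1,\dots,S_r$ be supersingular $K3$ surfaces over $k$. There is a smooth projective morphism $Y\to\PP^1$, all of whose geometric fibers are supersingular $K3$ surfaces, such that
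\begin{enumerate}
\item each $S_i$ is isomorphic to a closed fiber;
\item each closed fiber is isomorphic to only finitely many others.
\end{enumerate}
\end{thmi}

Together with the theorem quoted above, this gives

\begin{cori}
In every positive characteristic, a $K3$ surface is a fiber of a non-isotrivial family of $K3$ surfaces over $\PP^1$ if and only if it is supersingular.
\end{cori}

For $p=2$, a general sextic form $f(x_0,x_1,x_2)$ has $21$ critical points in $\PP^2$, and $z^2=f$ is birational to a supersingular $K3$ surface. Let $Z$ be the variety of such sextics, taken modulo squares, with an ordering of their critical points. Theorem \ref{thm-family} rests on the first part of the next result. The second part extends to $p=2$ a theorem of \cite{BL}.

\begin{thmi}\label{thm-unirational}
Let $p=2$.
\begin{enumerate}
\item Every connected component of $Z$ is unirational.
\item In the coarse moduli space of polarized $K3$ surfaces of any degree over $k$, every irreducible component of the supersingular locus is unirational.
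\end{enumerate}
\end{thmi}

For odd $p$, the arguments of \cite{BL} and \cite{BPZ} take place in Ogus's crystalline period domain and use the Torelli theorem. We work directly with sextics. Each critical point of $f$ determines a rational curve in $Z$, and these $21$ curves, together with the changes of coordinates, span the tangent space of $Z$. Deducing connectivity by twistor lines from a computation in one tangent space is a technique used for complex tori in \cite{BI}. The ordering of the critical points is what keeps the base of our families rational: it kills the monodromy, so that degenerate fibers can be removed by purely inseparable base change.

\begin{rem*}
The theory of supersingular $K3$ surfaces in characteristic $2$, including their periods, and the principle that supersingular $K3$ surfaces do not degenerate, go back to Rudakov and Shafarevich \cite{RS2,RS3}. We claim no novelty for that principle, but we prove the form of it that we need (Theorem \ref{thm-reduction}). The proof uses the two kinds of degree two models studied by Shah \cite{Shah}, and the improvement of integral equations by weights as in Koll\'ar \cite{Kollar}.
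\end{rem*}

From now on $p=2$. Section \ref{sec-sextics} introduces $Z$. In Section \ref{sec-twistor} we construct the twistor lines and find their tangent vectors. In Section \ref{sec-unirational} we prove Theorem \ref{thm-unirational}. Section \ref{sec-degenerations} treats degenerations, and Section \ref{sec-families} contains the proof of Theorem \ref{thm-family}.

\section{The space of marked sextics}\label{sec-sextics}

\subsection{}
Let $A_6$ be the $28$-dimensional space of sextic forms in $x_0,x_1,x_2$, and let $V$ be its $18$-dimensional quotient by the squares of cubics. By Euler's relation, $df$ is a section of $\Omega^1_{\PP^2}(6)$, and $f\mapsto df$ embeds $V$ linearly in $H^0(\Omega^1_{\PP^2}(6))$. The zeros of $df$ are the {\it critical points} of $f$.

Let $U\subset V$ be the open set where the zero scheme of $df$ is finite and reduced. It then has degree $c_2(\Omega^1_{\PP^2}(6))=21$. A {\it marked sextic} is a tuple $\ff=(f,P_1,\dots,P_{21})$ consisting of a point of $U$ and an ordering of its critical points. Marked sextics form a variety $Z$, and $Z\to U$ is a torsor under the symmetric group $\mathfrak S_{21}$. In particular $Z$ is smooth, its tangent spaces are identified with $V$, and each of its components surjects onto $U$.

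For $f\in U$, the surface
\[
\oX_f=\{z^2=f\}\subset\PP(1,1,1,3)
\]
has an ordinary node over each $P_i$ and is smooth elsewhere. Its minimal resolution $X_f$ is a $K3$ surface. The class $h=\cO(1)$ and the exceptional curves $E_1,\dots,E_{21}$ have intersection matrix $\mathrm{diag}(2,-2,\dots,-2)$, so $X_f$ is supersingular. The converse is due to Shimada.

\begin{thm}[\cite{Shimada1,Shimada2}]\label{thm-shimada}
Every supersingular $K3$ surface over an algebraically closed field of characteristic $2$ is isomorphic to $X_f$ for some sextic $f$ with $21$ reduced critical points.
\end{thm}

We will also use that a $K3$ surface has no nonzero global vector fields, or equivalently $1$-forms \cite{RS1}.

\subsection{}
Let $K\supset k$ be a field, let $\ff\in Z(K)$, and let $v_i\in K^3$ represent $P_i$. The Hessian matrix of $f$ at $v_i$ is alternating. It kills $v_i$ by Euler's relation, and it is nonzero because $P_i$ is a reduced zero of $df$. Hence
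\begin{equation}\label{eq-pf}
(\partial_1\partial_2f,\ \partial_0\partial_2f,\ \partial_0\partial_1f)(v_i)=\pf(v_i)\,v_i
\end{equation}
for a scalar $\pf(v_i)\neq0$, homogeneous of degree $3$ in $v_i$. Define
\[
\ev_\ff\colon A_6\otimes K\longrightarrow K^{21},\qquad F\longmapsto\bigl(F(v_i)/\pf(v_i)^2\bigr)_{i}.
\]
This does not depend on the choice of the $v_i$. A linear change of coordinates multiplies it by a nonzero constant.

\begin{lem}\label{lem-orbit}
The sextics $x_a\partial_bf$, $0\le a,b\le2$, span an $8$-dimensional subspace of $\ker\ev_\ff$.
\end{lem}

\begin{proof}
They vanish at the $P_i$, and they span the image of $H^0(T_{\PP^2})$ under $df\colon T_{\PP^2}\to\cO(6)$. As $df$ has isolated zeros, the kernel of this map of sheaves is $\cO(-3)$, which has no sections.
\end{proof}

\subsection{}
For $\ff\in Z(k)$, let $\Per(\ff)\subset k^{21}$ be the image under $\ev_\ff$ of the span of $f$ and the squares of cubics. We will use this subspace to tell fibers apart. Below, $c_1$ takes values in $H^1(X_f,\Omega^1)$.

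\begin{lem}\label{lem-period}
The space $\Per(\ff)$ has dimension $11$, and
\[
\Per(\ff)=\Bigl\{(\lambda_1^2,\dots,\lambda_{21}^2)\ \Big|\ \sum_i\lambda_ic_1(E_i)=0\Bigr\}.
\]
In particular, $\Per$ is a morphism from $Z$ to the Grassmannian $Gr(11,21)$.
\end{lem}

\begin{proof}
Put $E=\sum E_i$. By the residue sequence, the relations among the $c_1(E_i)$ are the residue vectors of the sections of $\Omega^1(\log E)$. The residue map is injective since $H^0(X_f,\Omega^1)=0$.

On $X_f\setminus E$ there is an exact sequence $0\to\cO(3)\to\Omega^1\to\cO(-3)\to0$, whose first term is the pull-back of $\Omega^1_{\PP^2}/\cO(-6)df$. So the $1$-forms on $X_f\setminus E$ correspond to the elements $s$ of the $11$-dimensional space spanned by $z$ and the cubics. In affine coordinates $x,y$ centered at $P_i$, the form attached to $s$ is
\[
s\,dx/f_y=s\,dy/f_x .
\]
Here $f_y\equiv\pf(v_i)x$ and $f_x\equiv\pf(v_i)y$ modulo $(x,y)^2$, and near each point of $E_i$ one of $x,y$ generates the ideal of $E_i$. Thus the form is logarithmic, with residue $s(v_i)/\pf(v_i)$. Squaring gives the formula.
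\end{proof}

\section{Twistor lines in $Z$}\label{sec-twistor}

The goal of this section is the following statement. It will be applied over fields that are not algebraically closed.

\begin{prop}\label{prop-twistor}
Let $K\supset k$ be a perfect field, let $\ff\in Z(K)$ and let $1\le j\le21$. There is a rational map $\gamma_j\colon\AAA^1_K\dashrightarrow Z_K$, defined at $0$, with $\gamma_j(0)=\ff$, whose tangent vector at $0$ is the class of a sextic $F_j$ satisfying
\[
\ev_\ff(F_j)=(1,\dots,1,0,1,\dots,1),
\]
the zero being in position $j$.
\end{prop}

We call $\gamma_j$ the {\it twistor line} attached to $P_j$. We may assume $j=1$.

\subsection{}
Choose coordinates $(x:t_0:t_1)$ with $P_1=(1:0:0)$, and add a square to $f$ to remove the term $x^6$. Since $P_1$ is critical, $f$ now has degree at most $4$ in $x$. Homogenize it with a new variable $y$:
\[
f=a_2x^4+a_3x^3y+a_4x^2y^2+a_5xy^3+a_6y^4,
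\]
where $a_i$ is a form of degree $i$ in $t_0,t_1$. We regard $f$ as an $\cO(6)$-valued quartic form on the bundle $\cE=\cO(1)\oplus\cO$ over $\PP^1$, with fiber coordinates $(x,y)$. The locus $y=1$ is $\PP^2\setminus\{P_1\}$. Put
\[
n=a_3x^2+a_5y^2,\qquad M(x,y)=(a_5y,\ a_3x).
\]
For $y=1$ we have $n=\partial f/\partial x$. This is nonzero, for otherwise Euler's relation would give a curve of critical points. Since $M^2=a_3a_5$, the sheaf $\cA=\cO\oplus\cO(-4)M$ is a commutative algebra acting on $\cE$. For a section $g=\alpha+\beta M$ of $\cA$, put $\delta=\det g=\alpha^2+a_3a_5\beta^2$. If $g$ is invertible, put also
\[
\psi(g)=\delta^{-2}\bigl(\alpha\beta\delta+a_4\alpha^2\beta^2+(a_2a_5^2+a_6a_3^2)\beta^4\bigr),
\]
which is a section of $\cO(-4)$.

\begin{lem}\label{lem-identity}
Over $\PP^1\times T$, for any $K$-scheme $T$, we have
\[
n\circ g=\delta n,\qquad f\circ g=\delta^2\bigl(f+\psi(g)n^2\bigr).
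\]
The map $\psi\colon\cA^\times\to\cO(-4)$ is a homomorphism which kills scalars, and $\psi(1+\varepsilon\beta M)=\varepsilon\beta$ if $\varepsilon^2=0$.
\end{lem}

\begin{proof}
Let $x'=\alpha x+\beta a_5y$ and $y'=\alpha y+\beta a_3x$. Expanding, we find
\begin{gather*}
n(x',y')=\delta n,\qquad x'y'=\delta xy+\alpha\beta n,\\
a_2x'^4+a_6y'^4=\delta^2(a_2x^4+a_6y^4)+(a_2a_5^2+a_6a_3^2)\beta^4n^2 .
\end{gather*}
As $f=xy\,n+a_4(xy)^2+a_2x^4+a_6y^4$, this gives the formula for $f\circ g$. Applying both formulas to a product gives $\psi(gg')n^2=(\psi(g)+\psi(g'))n^2$, and $n^2$ is not a zero divisor. The remaining assertions are clear from the definition.
\end{proof}

\subsection{}
Let $\Gamma=\operatorname{Spec}\cA$. This is a purely inseparable double cover of $\PP^1$, possibly non-reduced. It has $H^0(\cO_\Gamma)=K$, and it has a $K$-point because $K$ is perfect. Hence $T\mapsto\Pic(\Gamma\times T)/\Pic(T)$ is represented by a smooth group scheme $\Pic_\Gamma$, with tangent space $H^1(\cA)=H^1(\cO(-4))$. Applying $\psi$ to transition functions gives a homomorphism to a vector group,
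\[
\Psi\colon\Pic_\Gamma\longrightarrow H^1(\PP^1,\cO(-4)).
\]
By Lemma \ref{lem-identity} its differential is the identity, so $\Psi$ is \'etale.

Put $\eta=1/(t_0t_1)$. The cocycle $\eta^2$ on the standard cover of $\PP^1$ defines a nonzero class $[\eta^2]\in H^1(\cO(-4))$. Let $T$ be the identity component of $\Psi^{-1}(K[\eta^2])$. It is a smooth connected group with an \'etale homomorphism onto $\Ga$. Since $K$ is perfect,
\[
T\cong\Ga=\operatorname{Spec}K[\tau].
\]
Write $\Psi|_T=\lambda(\tau)[\eta^2]$. Then $\lambda(0)=0$, and we scale $\tau$ so that $\lambda'(0)=1$. Let $L$ be the corresponding line bundle on $\Gamma\times T$, trivialized at $\tau=0$.

\subsection{}
On $\PP^1\times T$ put $\cE_L=\cE\otimes_\cA L$, and let $N$ be the norm of $L$. Choose an open cover $(W_i)$ and generators $\ell_i$ of $L$ over $W_i$, with $\ell_j=g_{ij}\ell_i$. We may assume that $W_i$ lies in the chart $t_{\sigma(i)}\ne0$, where $\sigma(i)\in\{0,1\}$. Let $\eta_{ij}=\eta$ if $\sigma(i)\neq\sigma(j)$, and $\eta_{ij}=0$ otherwise. By the definition of $T$ there are sections $h_i$ of $\cO(-4)$ with
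\[
\psi(g_{ij})=\lambda\eta_{ij}^2+h_i+h_j .
\]
Define forms on $\cE_L|_{W_i}$ by
\[
n_L(e\otimes\ell_i)=n(e)\,N(\ell_i),\qquad
f^{(i)}(e\otimes\ell_i)=\bigl(f(e)+h_in(e)^2\bigr)N(\ell_i)^2 .
\]
Lemma \ref{lem-identity} shows that $n_L$ is globally defined and that $f^{(i)}+f^{(j)}=\lambda\eta_{ij}^2n_L^2$. So the $f^{(i)}$ glue to two quartic forms $f_0$ and $f_1$, over $t_0\ne0$ and $t_1\neq0$, with
\begin{equation}\label{eq-glue}
f_0+f_1=\lambda\,\eta^2n_L^2 .
\end{equation}
At $\tau=0$ both equal $f$, since $H^0(\cO(-4))=0$.

The bundle $N$ is trivial, and $H^1(\mathcal End\,\cE)=0$. Hence, over a neighborhood $T^\circ$ of $0$, we may identify $N$ with $\cO$ and $\cE_L$ with the pull-back of $\cE$, extending the identifications at $\tau=0$. We shrink $T^\circ$ freely. Setting $y=1$, we view $f_0,f_1$ as local sections of $\cO(6)$ on $(\PP^2\setminus\{P_1\})\times T^\circ$. By (\ref{eq-glue}) their differentials along $\PP^2$ agree, and they define a morphism
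\[
\omega\colon T^\circ\longrightarrow H^0(\Omega^1_{\PP^2}(6))\otimes K,\qquad\omega(0)=df.
\]
For a geometric point $\tau$, the cocycle $\sqrt{\lambda}\,\eta n_L$ takes values in $\mathrm{Sym}^2\cE^\vee(3)=\cO(1)\oplus\cO(2)\oplus\cO(3)$, so it is a coboundary. After adding squares, $f_0$ and $f_1$ therefore glue to a sextic $f_\tau$ of degree at most $4$ in $x$, with $df_\tau=\omega(\tau)$. Thus $\omega$ maps $T^\circ$ to $V_K$, and, after shrinking, to $U_K$.

\begin{proof}[Proof of Proposition \ref{prop-twistor}]
We first lift $\omega$ to $Z_K$. The point $P_1$ is critical for every $f_\tau$. For $m\neq1$, let $e_m$ be the vector with $y=1$, in a fiber of $\cE$, which represents $P_m$. We have $\det(e_m,Me_m)=n(e_m)=0$. So $Ke_m$ is an $\cA$-submodule of that fiber, and $Ke_m\otimes_\cA L$ defines a point $P_m(\tau)$ with $P_m(0)=P_m$. In the trivialization given by $\ell_i$, the form $f^{(i)}$ is $f+h_in^2$ times the square of a unit, and $P_m(\tau)$ is the line $Ke_m$. Both $df$ and $n$ vanish on this line. Hence $P_m(\tau)$ is critical for $f_\tau$, and we obtain the lift $\gamma_1$.

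Now let a dot denote $\partial/\partial\tau$ at $0$. By (\ref{eq-glue}), $\dot f_0+\dot f_1=\eta^2n^2$. Put
\[
s_0=\frac1{t_0}\frac{\partial n}{\partial t_1},\qquad s_1=\frac1{t_1}\frac{\partial n}{\partial t_0}.
\]
Since $a_3$ and $a_5$ have odd degree, Euler's relation gives $s_0+s_1=\eta n$. Thus
\[
F_1=\dot f_0+s_0^2=\dot f_1+s_1^2
\]
is a global sextic with $dF_1=\dot\omega$. It has degree at most $4$ in $x$, so $F_1(P_1)=0$.

Let $m\ne1$, and suppose for instance that $t_0(P_m)\neq0$. The above description of $f^{(i)}$ shows that $f_0(P_m(\tau))$ is the constant $f(e_m)$ times the square of a function of $\tau$. Its derivative is therefore zero. As $P_m$ is critical, this derivative equals $\dot f_0(P_m)$. On the other hand $s_0(v_m)=\pf(v_m)$ by (\ref{eq-pf}), because $n=\partial f/\partial x$. Hence $F_1(v_m)=\pf(v_m)^2$. The constant caused by our choice of coordinates is removed by rescaling $\tau$.
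\end{proof}

\begin{rem}
Projection from $P_1$ gives a genus one fibration on $X_f$. By Lemma \ref{lem-identity}, an element $g$ for which $\psi(g)$ is a square lifts to an automorphism of its fibers. In this sense $\gamma_1$ is an explicit form of Artin's families of twists. We do not use this interpretation.
\end{rem}

\section{Unirationality of $Z$}\label{sec-unirational}

\subsection{}
We keep the notation of Proposition \ref{prop-twistor}.

\begin{prop}\label{prop-span}
The sextics $F_1,\dots,F_{21}$ and $x_a\partial_bf$ span $A_6\otimes K$. The map $\ev_\ff$ has rank $20$.
\end{prop}

\begin{proof}
The vectors $\ev_\ff(F_j)$ form the $21\times21$ matrix with zeros on the diagonal and ones elsewhere. In characteristic $2$ its kernel is spanned by $(1,\dots,1)$, so its rank is $20$. Lemma \ref{lem-orbit} supplies the remaining $8$ dimensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unirational}(1)]
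Let $B$ be maximal among the unirational irreducible closed subvarieties of $Z$. Embed $k(B)$ in the perfect closure $K$ of a field $k(\tau_1,\dots,\tau_n)$, and let $\ff\in B(K)$ be the resulting point.

Let $\gamma\colon\AAA^1_K\dashrightarrow Z_K$ be any rational map with $\gamma(0)=\ff$, and let $B'$ be the closure of its image in $Z$. Then $B'$ is irreducible and contains $B$. Its function field is a finitely generated subfield of $K(\tau)$, so it lies in a purely transcendental extension of $k$. By maximality $B'=B$, and so $\gamma'(0)$ is tangent to $B_K$.

We apply this to the twistor lines $\gamma_j$ and to the curves $\tau\mapsto(1+\tau\xi)\cdot\ff$ with $\xi\in\mathfrak{gl}_3(K)$. By Proposition \ref{prop-span}, the tangent space of $B_K$ at $\ff$ is all of $V\otimes K$. Since $\ff$ lies over the generic point of $B$, where $B$ is smooth, we get $\dim B=18$. Thus $B$ is a component of $Z$. The group $\mathfrak S_{21}$ permutes the components transitively.
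\end{proof}

\subsection{}
Fix a component $B$ of $Z$. We record two facts for Section \ref{sec-families}.

\begin{cor}\label{cor-curve}
For any finitely many points $\ff_i\in B(k)$, there is a morphism from an open subset of $\AAA^1$ to $B$ whose image contains them.
\end{cor}

\begin{proof}
Let $\theta\colon W\to B$ be a dominant morphism with $W$ open in $\AAA^n$. Choose an irreducible curve through $\ff_i$ which meets an open subset of $B$ contained in $\theta(W)$. A branch of this curve at $\ff_i$ lifts, after a finite extension, to a point $w_i\in W(k((s)))$. Then $\theta(w_i)$ extends over $k[[s]]$ with closed point $\ff_i$, and this property of $w_i$ is open in the $s$-adic topology. Choose distinct $b_i\in k$ and identify $s$ with $t-b_i$. By weak approximation, one point of $W(k(t))$ is close to all the $w_i$. Its image under $\theta$ is the required curve.
\end{proof}

\begin{cor}\label{cor-period}
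The morphism $\Per$ is not constant on $B$.
\end{cor}

\begin{proof}
Suppose it has constant value $\Pi$. Represent points of $V$ by sextics with no square monomials. The morphism $\ff\mapsto\ev_\ff(f)$ takes values in $\Pi$, and so do its derivatives. Its derivative in the direction $F$ is $\ev_\ff(F)$, because the $P_i$ are critical and the denominators are squares. Since $\Pi$ also contains the images of the squares, it contains $\ev_\ff(A_6)$. This is impossible, as $20>11$.
\end{proof}

\subsection{}
We now pass to polarized surfaces.

\begin{proof}[Proof of Theorem \ref{thm-unirational}(2)]
Let $\Sigma$ be a component of the supersingular locus. The moduli stack has dimension at least $19$ at every point, and the condition that the height be at least $11$, hence infinite, is locally given by $10$ equations \cite[\S7]{Artin}. So $\dim\Sigma\ge9$.

Let $(X,H)$ represent the generic point of $\Sigma$ over an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. By Theorem \ref{thm-shimada}, $X\cong X_f$ with $f\in U(\Omega)$. A line contains at most $5$ critical points of $f$, since the partial derivatives are quintics. So the stabilizer of $f$ in $GL_3$ is finite, and its orbit $O\subset V_\Omega$ has dimension $9$.

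Let $W\subset V$ be the smallest closed subvariety defined over $k$ which contains $O$. We claim that $W=V$. Choose $9$ coordinates on $V$ which map $O$ dominantly to $\AAA^9$. If $\dim W\le17$, a general fiber of $W\to\AAA^9$ over a $k$-point has dimension at most $8$ and meets $O$. Then $X$ is defined over an algebraically closed field of transcendence degree at most $8$. So is $H$, because the Picard group of a $K3$ surface is invariant under extensions of algebraically closed fields. This contradicts $\dim\Sigma\geq9$.

We may therefore take $f$ generic over $k$ and lift it to a point over the generic point of $B$. Then $X$, $h$ and the $E_i$ are defined over the perfect closure $K$ of $k(B)$. These classes span a subgroup of finite index in the torsion-free group $\Pic(X_{\oK})$, so the Galois group fixes $H$. Hence the moduli point of $(X,H)$ is $K$-rational, and $k(\Sigma)\subset K$. Since $B$ is unirational, so is $\Sigma$.
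\end{proof}

\section{Degenerations of double planes}\label{sec-degenerations}

By an {\it RDP $K3$ surface} we mean a projective surface with at most rational double points whose minimal resolution is a $K3$ surface. In this section we prove

\begin{thm}\label{thm-reduction}
Let $K=k((t))$ and $f\in U(K)$. Over the valuation ring of some finite extension of $K$, the surface $\oX_f$ has a flat projective model whose special fiber is an RDP $K3$ surface, and on which $\cO(1)$ extends to an ample line bundle.
\end{thm}

\subsection{}
Let $R=k[x_0,x_1,x_2,w]$ with $\deg x_i=1$ and $\deg w=2$. A {\it pair} is a point $(Q,F)$ of the affine space $R_2\times R_6$. It defines
\[
X(Q,F)=\{Q=0,\ z^2=F\}\subset\PP(1,1,1,2,3).
\]
For example, $X(w,f)=\oX_f$. A pair over $k$ is {\it good} if $X(Q,F)$ is a surface with at most rational double points which misses the two singular points of the ambient space. Such a complete intersection has trivial dualizing sheaf and $H^1(\cO)=0$, so it is an RDP $K3$ surface.

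A {\it transformation} replaces $(Q,F)$ by
\[
\bigl(\beta\,\varphi^*Q,\ \ \gamma^2\varphi^*F+G\,\varphi^*Q+C^2\bigr),\qquad\varphi(x,w)=(Ax,\ \alpha w+r(x)).
\]
Here $A\in GL_3$, the scalars $\alpha,\beta,\gamma$ are nonzero, and $r,C,G$ are forms of degrees $2,3,4$. Transformations preserve the isomorphism class of $(X(Q,F),\cO(1))$. They are parametrized by an irreducible variety and are closed under composition, and the function
\[
\chi=\alpha\beta\gamma\det A
\]
is multiplicative. The proofs of the next two lemmas are given later in this section.

\begin{lem}\label{lem-invariant}
There are an integer $m>0$ and a polynomial function $I$ on $R_2\times R_6$ such that $I(w,f)\ne0$ and each transformation multiplies $I$ by $\chi^{2m}$.
\end{lem}

Let $O$ be the set of transforms of $(w,f)$ over $\oK$. It contains pairs with integral coefficients. By the maximum modulus principle \cite[6.2.1]{BGR}, $|I|$ attains a maximum on the integral $\oK$-points of the Zariski closure of $O$. The set $O$ contains a Zariski dense open subset of this closure, so it is also dense there for the topology of the valuation. Hence the maximum is attained in $O$. We call the integral pairs in $O$ which attain it {\it optimal}.

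\begin{lem}\label{lem-optimal}
The reduction of an optimal pair is good.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-reduction}]
An optimal pair is defined over the valuation ring of a finite extension of $K$. By Lemma \ref{lem-optimal}, the special fiber of $X(Q,F)$ is a complete intersection of the expected dimension, on which $\cO(1)$ is invertible. So $X(Q,F)$ is flat, and it is the required model.
\end{proof}

\subsection{}
The function $I$ comes from the Chow form of the critical points.

\begin{proof}[Proof of Lemma \ref{lem-invariant}]
For a nonzero linear form $\xi$, choose a basis $e,v,v'$ of determinant $1$ with $\xi(e)=1$ and $\xi(v)=\xi(v')=0$. For a sextic $g$, restrict its derivatives to the line $\lambda v+\mu v'$. By Euler's relation,
\[
\partial_eg=G_5,\qquad\partial_vg=\mu G_4,\qquad\partial_{v'}g=\lambda G_4
\]
for binary forms $G_5,G_4$ of degrees $5$ and $4$. The resultant $\Ch_g(\xi)=\operatorname{Res}(G_5,G_4)$ is independent of the basis. It is regular for $\xi\neq0$, hence a polynomial in $g\in V$ and $\xi$. It is $SL_3$-equivariant of bidegree $(9,21)$, and it vanishes exactly when the line contains a critical point.

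For our sextic $f$, it follows that $\Ch_f$ is a nonzero multiple of $\prod_i\xi(v_i)$. The $21$ points are distinct and at most $5$ of them are collinear. So $\Ch_f$ is semistable by the numerical criterion \cite{GIT}, which only requires that at most $7$ coincide and at most $14$ be collinear. Choose a homogeneous $SL_3$-invariant $J$ of positive degree with $J(\Ch_f)\neq0$. Then $D(g)=J(\Ch_g)$ has degree $m=9\deg J$, and $D(g\circ A)=(\det A)^{2m}D(g)$.

Write $Q=cw+q$ and $F=b_0w^3+b_2w^2+b_4w+b_6$, with $q$ and the $b_i$ forms in $x$. Put
\[
g=c^3F(x,q/c)=b_0q^3+cb_2q^2+c^2b_4q+c^3b_6,\qquad I(Q,F)=c^{-m}D(g).
\]
A transformation replaces $c$ by $\alpha\beta c$, and $g$ by $(\alpha\beta)^3\gamma^2\,g\circ A$ modulo squares. So it multiplies $I$ by $\chi^{2m}$. Also $I(w,f)=D(f)\neq0$.

To see that $I$ is a polynomial, it suffices to show that $c^{12}$ divides $\Ch_g(\xi)$. We may take $q$ and $\xi$ general, so that $q$ has two simple zeros on the line $\ell=\{\xi=0\}$. We have
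\[
dg\equiv(b_0q^2+c^2b_4)\,dq\pmod{(q,c)^3}.
\]
Consider either of the two points $q=c=0$ of the surface $\ell\times\AAA^1_c$, and a local frame of $\Omega^1_{\PP^2}|_\ell$ containing $dq$. The two components of $dg$ vanish there to orders at least $2$ and $3$. So each point contributes at least $6$ to the order of the resultant at $c=0$.
\end{proof}

\subsection{}
Call a pair over $k$ {\it admissible} if it is the reduction of an optimal pair. Transformations over $k$ preserve admissibility. In particular we may always delete square monomials from $F$.

Give the variables $x_0,x_1,x_2,w$ integer weights $\rho=(\rho_0,\rho_1,\rho_2,\rho_w)$. Suppose that all monomials of an admissible pair $(Q,F)$ have weights at least $\mu$ in $Q$ and at least $\nu$ in $F$. We call $(\rho;\mu,\nu)$ a {\it weight system} for the pair, and put
\[
a=\rho_0+\rho_1+\rho_2+\rho_w-\mu-\nu/2 .
\]
Let $\pi\in\oK$ have small positive valuation. In an optimal lift of $(Q,F)$, multiply the variables by $\pi^\rho$ and divide the two forms by $\pi^\mu$ and $\pi^\nu$. The new pair is integral, its reduction consists of the terms of weights exactly $\mu$ and $\nu$, and $\chi=\pi^a$. Therefore:
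\begin{itemize}
\item[($*$)] An admissible pair has no weight system with $a<0$. If $a=0$, then its {\it initial pair}, formed by the terms of weights $\mu$ and $\nu$, is admissible.
\end{itemize}

We also need a consequence of the classification of rational double points \cite[\S24]{Lipman}. Suppose that $z^2=\phi(x,y)$ has an isolated singularity at the origin, and that $\phi$ has no square monomials. If $xy$ occurs in $\phi$, the point is of type $A_1$. Otherwise, if the cubic part of $\phi$ is not a cube, it is of type $D_n$. If the cubic part is $y^3$ and $x^3y$ or $x^5$ occurs, it is of type $E_7$ or $E_8$. Hence:
\begin{itemize}
\item[($**$)] If the point is not a rational double point, then either $\phi\in(x,y)^4$, or, after a linear change of coordinates and modulo squares, $\phi\in(y,x^2)^3$.
\end{itemize}

Finally, a binary quartic in $s_0,s_1$ is congruent modulo squares to $s_0s_1\ell^2$ with $\ell$ linear. So, up to $SL_2$ and squares, it is a multiple of $s_0s_1^3$.

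\begin{proof}[Proof of Lemma \ref{lem-optimal}]
Let $(Q,F)$ be admissible. We go through the possible shapes of $Q$.

\smallskip
{\it Case 1: $Q$ does not involve $w$, and is zero or a singular conic.} We may assume $Q\in k[x_0,x_1]$. Modulo squares, $F(0,0,1,w)=\lambda w^3+\lambda'w$. If $\lambda\neq0$, we remove $\lambda'$ by adding a multiple of $x_2^2$ to $w$, and use the weight system $(3,3,0,1;6,3)$. If $\lambda=0$, we use $(3,3,0,-1;6,-1)$. Both have $a=-1/2$, so this case does not occur.

\smallskip
In the next two cases $Q=x_0x_2+x_1^2$. We put $(x_0,x_1,x_2)=(s_0^2,s_0s_1,s_1^2)$ and write, modulo $Q$,
\[
F=\lambda w^3+c_4w^2+c_8w+c_{12},
\]
where $c_i$ is a binary form of degree $i$. The action of $SL_2$ on $s_0,s_1$, and the addition of a binary quartic to $w$, are induced by transformations.

\smallskip
{\it Case 2: $Q$ is a smooth conic and $\lambda=0$.} The system $(0,0,0,-1;0,-2)$ has $a=0$ and initial pair $(Q,c_4w^2)$. We may take $c_4$ to be a multiple of $s_0s_1^3$. Then $(0,1,2,0;2,3)$ has $a=-1/2$, so this case does not occur.

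\smallskip
{\it Case 3: $Q$ is a smooth conic and $\lambda\ne0$.} Scale so that $\lambda=1$. The surface misses the singular points of the ambient space, and its point $x_0=x_1=x_2=0$ is an ordinary node. Suppose that the pair is not good. We claim that, after transformations, $F$ lies in $(w,s^2)^3$, where $s_0=1$ and $s_1=s$.

If there is an isolated singularity which is not a rational double point, we move it to $s=w=0$, and the claim follows from $(**)$. Otherwise the surface is singular along a curve, on which
\[
w^2+c_8=0,\qquad c_4'w^2+c_8'w+c_{12}'=0 .
\]
If $c_8'\neq0$, these equations express $w$ as a rational function of $s$. Then $c_8$ is a square, a contradiction. So $c_8$ is a square, and after translating $w$ we have $c_8=0$. Now $c_{12}'=0$, so $c_{12}$ is a square and can be deleted. Making $c_4$ a multiple of $s_0s_1^3$ proves the claim.

The system $(0,1,2,2;2,6)$ now has $a=0$. Modulo squares, the initial form of $F$ is $w^3+\kappa^2s_0^4s_1^4w$ for some $\kappa\in k$. The substitution $w\mapsto w+\kappa s_0^2s_1^2$ turns it into $w^3$ modulo squares. For $(Q,w^3)$, the system $(0,0,0,1;0,3)$ has $a=-1/2$. This contradiction shows that the pair is good.

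\smallskip
{\it Case 4: $Q$ involves $w$.} We may assume that $Q=w$ and that $F$ is a sextic in $x$. We first show that $F$ has only finitely many critical points. Modulo squares,
\[
F=x_1x_2C_0^2+x_0x_2C_1^2+x_0x_1C_2^2
\]
with quadrics $C_i$. The critical points are those where the vector $(C_0^2,C_1^2,C_2^2)$ is a multiple of $(x_0,x_1,x_2)$. The ratios $x_i/x_j$ cannot all be squares on a curve. So an irreducible curve $g=0$ of critical points satisfies $g\mid C_i$ for all $i$. Then $F=g^2F'$, where $g$ is a line or a smooth conic.

If $g$ is a conic, the pair transforms to $(w+g,\ w^2F')$. The system $(0,0,0,1;0,2)$ has $a=0$ and initial pair $(g,w^2F')$, which was excluded in Case 2. If $g=x_0$, the system $(1,0,0,0;0,2)$ has $a=0$. The initial form is $x_0^2$ times a binary quartic, which we may take to be a multiple of $x_1^3x_2$. Then $(0,1,0,0;0,3)$ has $a=-1/2$. So no admissible pair in Case 4 has infinitely many critical points.

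Now suppose that the surface has a singularity over $(0:0:1)$ which is not a rational double point. By $(**)$, one of $(1,1,0,0;0,4)$ and $(1,2,0,0;0,6)$ is a weight system after a transformation. Both have $a=0$. The initial form of $F$ is divisible by $x_2^2$ in the first case. In the second it is $x_1x_2(\kappa x_1x_2+\kappa'x_0^2)^2$ modulo squares. Both have infinitely many critical points, which we have just excluded. Hence the pair is good.
\end{proof}

\section{Families over the projective line}\label{sec-families}

\subsection{}
We first resolve the nodes in families. Let $\Delta$ be a smooth curve over $k$, or the spectrum of $k[[t]]$.

\begin{lem}\label{lem-resolution}
Let $\oX\to\Delta$ be a flat projective morphism whose geometric fibers are RDP $K3$ surfaces. Suppose that the generic fiber has $21$ ordinary nodes, all rational over the function field. Then blowing up their closures, one after another, gives a family of supersingular $K3$ surfaces.
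\end{lem}

\begin{proof}
The closure of a node is a section which meets each fiber in a singular point. Locally, $\oX$ is a hypersurface in a smooth $\Delta$-scheme of relative dimension $3$. Its equation lies in the square of the ideal of the section, since this holds generically, and it has multiplicity exactly $2$ on every fiber. So the blow-up is flat, and its fibers are the blow-ups of the fibers.

The blow-up of a rational double point has only rational double points and is dominated by the minimal resolution \cite{Lipman}. We can therefore repeat the argument. After $21$ steps, at least $21$ exceptional curves have been extracted in each fiber. The minimal resolution has Picard number at most $22$, so it has no other exceptional curves. Thus every fiber is smooth, of Picard number $22$.
\end{proof}

\subsection{}
The next lemma removes separable base changes. Compare the descent arguments of Liedtke and Matsumoto \cite{LM}. A {\it good model} of a polarized $K3$ surface $(X,H)$ is a family of $K3$ surfaces over the valuation ring, with generic fiber $X$, on which $H$ extends to an ample line bundle.

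\begin{lem}\label{lem-descent}
Let $(X,H)$ be a polarized $K3$ surface over $K=k((t))$ such that $\Pic(X)$ has rank $22$. If it has a good model over a finite Galois extension $K'$ of $K$, then it has one over $K$.
\end{lem}

\begin{proof}
Let $O\subset O'$ be the valuation rings, let $G=\mathrm{Gal}(K'/K)$, and let $Y'$ be the good model, with polarized special fiber $(Y_0,H_0)$. As $Y_0$ is not ruled, the action of $G$ on $(X_{K'},H)$ extends to $Y'$ by \cite[Theorem 2]{MM}.

The induced action on $Y_0$ is $k$-linear. It fixes the specializations of the classes in $\Pic(X)$, and these span $H^2(Y_0,\QQ_\ell)$ for odd $\ell$. Automorphisms of a $K3$ surface act faithfully on this group in every characteristic \cite[Theorem 1.4]{Keum}. So $G$ acts trivially on $Y_0$.

Since $Y_0$ has no vector fields, deformations of $(Y_0,H_0)$ have no nontrivial automorphisms, and they are pro-represented by a complete local $k$-algebra $\Lambda$, see \cite{Deligne}. Let $\phi\colon\Lambda\to O'$ classify $Y'$. For $\sigma\in G$, the conjugate $\sigma^*Y'$ is isomorphic to $Y'$ as a deformation, so $\sigma\phi=\phi$. Hence $\phi$ factors through $O$. Grothendieck's existence theorem gives a polarized family $Y$ over $O$ and an isomorphism of deformations $Y_{O'}\cong Y'$. This isomorphism is unique, hence $G$-equivariant. So the generic fiber of $Y$ is $(X,H)$.
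\end{proof}

\subsection{}
We can now construct the family.

\begin{proof}[Proof of Theorem \ref{thm-family}]
{\bf The curve.} By Theorem \ref{thm-shimada}, $S_i\cong X_{f_i}$ for some $f_i\in U$. Lift the $f_i$ to the component $B$. By Corollary \ref{cor-period}, we can add two points of $B$ at which $\Per$ takes different values. Corollary \ref{cor-curve} gives an open set $T\subset\AAA^1$ and a morphism $\ff\colon T\to B$ whose image contains all these points.

We are free to precompose $\ff$ with $t\mapsto t^{2^e}$, which keeps the base rational. After doing so once, the values of $f$ at its critical points are squares in $K=k(t)$. The nodes of the generic surface $\oX_f$ are then $K$-rational. Let $X$ be its resolution over $K$. The classes $h,E_1,\dots,E_{21}$ are defined over $K$, so $\Pic(X)$ has rank $22$. Lemma \ref{lem-resolution} extends $X$ to a family over $T$, with fiber $X_{f(b)}$ at $b\in T$.

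\medskip
{\bf The missing fibers.} Let $b$ be one of the finitely many points of $\PP^1\setminus T$, and let $K_b$ be the completion of $K$ at $b$. By Theorem \ref{thm-reduction} and Lemma \ref{lem-resolution}, $X$ extends to a family $Y_b'$ over the valuation ring of a finite normal extension $K_b'$ of $K_b$. Such an extension is Galois over $K_b^{1/2^e}$ for some $e$. After one more Frobenius base change of $\PP^1$, we may assume that every $K_b'/K_b$ is Galois.

All these models, including the one over $T$, are obtained from models with $h$ ample by blowing up the nodes, and we use the same order in each. Hence
\[
H=n_0h-n_1E_1-\dots-n_{21}E_{21}
\]
is relatively ample on all of them, once the $n_i$ are positive and all the ratios $n_i/n_{i+1}$ are large enough. By Lemma \ref{lem-descent}, $(X,H)$ has a good model $Y_b$ over each $K_b$.

Choose $m$ such that $H^m$ is relatively very ample over $T$ and on each $Y_b$. The lattices $H^0(Y_b,H^m)\subset H^0(X,H^m)\otimes K_b$ extend the direct image of $H^m$ over $T$ to a vector bundle $\mathcal W$ on $\PP^1$. Let $Y$ be the closure of $X$ in $\PP(\mathcal W)$. Closure commutes with flat base change, so $Y$ restricts to the given family over $T$ and to $Y_b$ at each $b$. Thus $Y\to\PP^1$ is a family of $K3$ surfaces. Its fibers have Picard number $22$, and (1) holds.

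\medskip
{\bf Variation of the fibers.} Suppose that $Y_b\cong S$ for a fixed surface $S$ and infinitely many $b\in T(k)$. Each such isomorphism sends $(E_1,\dots,E_{21})$ to an element of the finite set $(\Pic(S)/2)^{21}$. The map $c_1$ factors through $\Pic(S)/2$, so by Lemma \ref{lem-period} this element determines $\Per(\ff(b))$. The morphism $\Per\circ\,\ff$ therefore takes one value infinitely often, and it is constant. This contradicts the choice of $\ff$, and proves (2).
\end{proof}

\end{document}
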